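# The Singularity and the Spectrum of Quantum Gravity on a Circle

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Henderson–Rajeev model of quantum gravity on a circle, the hamiltonian is the Laplacian of a singular metric on a space of Hill operators modulo diffeomorphisms. We determine the quantum dynamics of this model. The configuration space has exactly one singular point, and its scalar curvature is $R=-26/(3\rho^2)$, where $\rho$ is the distance to that point. The operator $-\Delta+\xi R$ is essentially self-adjoint if and only if it is bounded below, which happens if and only if $\xi\le 113/936$. This range goes beyond the usual inverse square criterion. It contains the original hamiltonian, $\xi=0$, but not conformal coupling. Throughout the range we construct a unitary operator that diagonalizes the hamiltonian and gives the large time behavior of every state. Finally we find all the differential operators that commute with the hamiltonian, and conclude that no co-ordinate system separates the Schrödinger equation.

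## 1. Introduction

In canonical quantum gravity the kinetic energy is a Laplacian on a space of geometries, and that space is usually singular. It is then unclear whether the Schrödinger equation determines a unitary evolution without further input. Low dimensional models allow this question to be decided.

Henderson and Rajeev [1] built such a model, guided by Yang–Mills theory on a circle [2]. Its dynamical variable is the potential $q$ of a Hill operator, on which diffeomorphisms act by the co-adjoint action of the Virasoro group [3]. The quotient is described by the monodromy of Hill's equation; see [4] for a modern treatment and [5] for a review of the kinematics of the model.

Ref. [1] computes the induced metric $g$ locally and finds two Killing vectors, a homothety and some special wavefunctions. It reports two singularities and suggests that they may call for a renormalization. It does not succeed in separating the variables, and it leaves self-adjointness and the spectrum open.

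We will settle these questions. To allow for the usual ordering ambiguity we study

$$H=-\Delta+\xi R \tag{1}$$

on smooth functions of compact support in the configuration space $\mathcal M$. The model of [1] is $\xi=0$. Our results are as follows.

**(A)** *The space $\mathcal M$ has global co-ordinates $\rho>0$, $\theta,y\in\mathbb R$, in which*

$$g=d\rho^2+\rho^2d\theta^2+\rho^2\big(\rho e^{-\beta\theta}dy-\kappa\,d\theta\big)^2,\qquad \beta=\sqrt{\tfrac5{27}},\quad \kappa=\sqrt{\tfrac{16}{27}}. \tag{2}$$

*Its completion adds the single point $\rho=0$, and $R=-26/(3\rho^2)$.*

**(B)** *$H$ is essentially self-adjoint if and only if it is bounded below, and this holds if and only if $\xi\le113/936$.*

**(C)** *For $\xi\le 113/936$ there is a unitary operator $\Omega$ on $L^2(\mathcal M)$ such that $\Omega H\Omega^{-1}$ is multiplication by $\rho^2/4$, and for every state $\Psi$,*

$$e^{-itH}\Psi-t^{-2}e^{i\rho^2/4t}\,(\Omega\Psi)(\rho/t,\theta,y)\to0\quad\text{in norm as }t\to\infty. \tag{3}$$

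*The spectrum is therefore $[0,\infty)$, purely absolutely continuous and of infinite multiplicity.*

**(D)** *Every differential operator commuting with $H$ is a polynomial in $H$ and the two Killing vectors. No co-ordinate system separates the Schrödinger equation.*

Let us compare these with the general theorems now available. Prandi, Rizzi and Seri [6] extended the Kalf–Walter–Schmincke–Simon theorem [7] to incomplete manifolds. Their criterion requires an effective potential of at least $3/(4\rho^2)$ to leading order. Once (A) is known, it gives essential self-adjointness for $\xi\le0$ and says nothing for $\xi>0$. Curvature couplings on Grushin-type manifolds are studied in [8,9], but those results do not cover (2). On an ordinary cone there is always an interval of couplings for which the operator is bounded below without being essentially self-adjoint. The new phenomenon in (B) is that this interval disappears.

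The comparison dynamics in (3) is that of Ito and Skibsted [10], which goes back to Yafaev in the Euclidean case. Their theorem assumes a complete manifold, a compact cross-section and a bounded potential. All three assumptions fail here, so we give a direct proof. As in their work, it rests on the convexity of $\rho^2$.

## 2. The Configuration Space and its Metric

Let $\mathcal Q$ be the space of smooth real $2\pi$-periodic potentials in Hill's equation $\psi''+q\psi=0$. Our $q$ is the $\hat q$ of [1]; this choice only rescales the metric. Diffeomorphisms act on $\mathcal Q$ so that solutions transform as densities of weight $-\frac12$. The gauge group $\mathrm{Diff}_0$ consists of those with $\phi(0)=0$, $\phi'(0)=1$, $\phi''(0)=0$.

Let $u,v$ be the solutions with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. The invariant metric of [1] is

$$\|\delta q\|^2=\int_0^{2\pi}\delta q^2\,u^6\,dx. \tag{4}$$

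The length of a vector in the quotient is the infimum of (4) over its lifts.

A variation is vertical if $\delta q=\frac12w'''+2qw'+q'w$, with $w$ periodic and $w(0)=w'(0)=w''(0)=0$. These initial conditions give

$$w(x)=\int_0^x\big(u(x')v(x)-v(x')u(x)\big)^2\,\delta q(x')\,dx'.$$

Thus $\delta q$ is vertical precisely when $\int p\,\delta q\,dx=0$ for every quadratic form $p$ in $u,v$. These functionals are the covectors of the quotient, and their squared length is $\int p^2u^{-6}dx$.

Suppose that $u$ vanishes somewhere in $[0,2\pi]$. The zero is simple, and a nonzero $p$ vanishes there to order at most two, so this integral diverges. Every nonzero covector then has infinite length, and by duality the induced metric is identically zero. The configuration space on which there is a Laplacian is therefore

$$\mathcal M=\{q:\ u>0\text{ on }[0,2\pi]\}/\mathrm{Diff}_0 .$$

For such $q$ put $F=v/u$, so that $F'=u^{-2}$, and define

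$$\gamma=F(2\pi),\qquad \ell=-\ln u(2\pi),\qquad z=-u'(2\pi)/u(2\pi).$$

These numbers determine the monodromy. If two potentials share them, then $F_1^{-1}\circ F_2$ carries one into the other. Equality of the monodromies makes this map smooth across $x=0$, so it lies in $\mathrm{Diff}_0$.

Conversely, all values $\gamma>0$, $\ell,z\in\mathbb R$ occur. Choose $u>0$ equal to $1$ near $0$, affine near $2\pi$ with the required value and slope, and with $\int u^{-2}dx=\gamma$. Then set $q=-u''/u$. Thus $(\gamma,\ell,z)$ are global co-ordinates on $\mathcal M$.

First order perturbation theory gives

$$\delta\ln u(x)=-\int_0^x\big(F(x)-F(x')\big)\,u^2\delta q\,dx'.$$

Write $\delta q=fu^{-4}$ and use $t=\gamma-F(x)$ as the integration variable. Then $\|\delta q\|^2=\int_0^\gamma f^2dt$, and

$$e^{-2\ell}\delta z=\int_0^\gamma f\,dt,\qquad \delta\ell=\int_0^\gamma tf\,dt,\qquad\delta\gamma=\int_0^\gamma t^2f\,dt .$$

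Introduce $e_0=\gamma^{-1}e^{2\ell}\partial_z$, $e_1=\partial_\ell$ and $e_2=\gamma\partial_\gamma$. The inverse metric, which is that of [1] in another frame, is

$$g^{-1}=\gamma^3\int_0^1(e_0+te_1+t^2e_2)^2dt=\gamma^3\Big[\tfrac15\big(e_2+\tfrac54e_1+\tfrac53e_0\big)^2+\tfrac1{48}(e_1+4e_0)^2+\tfrac19e_0^2\Big].$$

Now change to the co-ordinates

$$\rho=e^r=\tfrac{2\sqrt5}{3}\gamma^{-3/2},\qquad \beta\theta=2\ell-\tfrac52\ln\gamma,\qquad y=\tfrac{27}{20}z-\tfrac32\gamma^{-1}e^{2\ell},$$

and define

$$Y=e^{\beta\theta-r}\partial_y,\qquad X=\partial_\theta+\kappa Y .$$

Applying the fields $e_i$ to the new co-ordinates shows that

$$-\tfrac23\big(e_2+\tfrac54e_1+\tfrac53e_0\big)=\partial_r,\qquad \tfrac\beta2(e_1+4e_0)=X,\qquad \tfrac{2\sqrt5}9e_0=Y .$$

Since $\gamma^3=20/(9\rho^2)$, we obtain

$$g^{-1}=e^{-2r}\big(\partial_r\otimes\partial_r+X\otimes X+Y\otimes Y\big), \tag{5}$$

which is (2). The volume element is $\rho^3e^{-\beta\theta}d\rho\,d\theta\,dy$.

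## 3. The Singularity

The vector fields

$$W_1=\partial_y,\qquad W_2=\partial_\theta+\beta y\,\partial_y,\qquad Z=\partial_r+\beta^{-1}\partial_\theta$$

commute with $\partial_r$, $X$ and $Y$. Hence $W_1,W_2$ are Killing vectors and $Z$ is a homothety. Their flows act transitively by isometries of $\rho^{-2}g$. That metric is therefore complete, and so is each region $\rho\ge\rho_0>0$ of $(\mathcal M,g)$.

A fixed path in the $(\theta,y)$ plane has length $O(\rho)$ when placed at level $\rho\to0$. Moving inward along radial lines, we see that two points at levels $\rho,\rho'$ are at distance at most $\rho+\rho'$. So the completion adds exactly one point, and $\rho$ is the distance to it.

A surface of constant $\rho$ has the orthonormal coframe

$$\omega^1=\rho(\rho e^{-\beta\theta}dy-\kappa\, d\theta),\qquad\omega^2=\rho\,d\theta .$$

Its Gaussian curvature is $K=-\beta^2/\rho^2$. From $\rho\partial_\rho\omega^1=2\omega^1+\kappa\omega^2$ and $\rho\partial_\rho\omega^2=\omega^2$, its second fundamental form is

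$$S=\frac1\rho\begin{pmatrix}2&\kappa/2\\ \kappa/2&1\end{pmatrix}.$$

The Gauss and Riccati equations now give

$$R=2K-2\partial_\rho\operatorname{tr}S-(\operatorname{tr}S)^2-\operatorname{tr}S^2=\frac1{\rho^2}\Big(-\frac{10}{27}+6-9-\frac{143}{27}\Big)=-\frac{26}{3\rho^2}.$$

This proves (A).

It also corrects two points in [1]. The constant $A=-93/200$ quoted there cannot be right, since $A\rho^4$ is a diagonal entry of a positive metric. And $R$ must be constant on each surface of constant $\rho$, because the isometries act transitively on it. The second singularity reported in [1] is therefore absent.

## 4. Self-Adjointness of the Hamiltonian

Put $\Psi=\rho^{-1}e^{\beta\theta/2}\psi$. The Hilbert space becomes $L^2(e^{2r}dr\,d\theta\,dy)$, and in the Dirichlet form $\partial_r$ and $X$ become $\partial_r-1$ and $X+\beta/2$. The fields $\partial_r,X,Y$ are antisymmetric for the measure $dr\,d\theta\,dy$, so

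$$H=e^{-2r}\big(-\partial_r^2-X^2-Y^2+\mu\big),\qquad \mu=1+\frac{\beta^2}4-\frac{26}3\xi=\frac{26}3\Big(\frac{113}{936}-\xi\Big). \tag{6}$$

Clearly $H\ge0$ if $\mu\ge0$.

For $\mu<0$, try $\psi=f(r,\theta)\chi(y/\Lambda)$ with $\Lambda\to\infty$. The terms containing $Y$ drop out, and the energy is negative if $f$ varies slowly. The unitary group generated by $Z+1$ multiplies $H$ by arbitrary positive constants, so $H$ is then unbounded below.

Without the factor $e^{-r}$ in $Y$ we would have an ordinary cone, and Weyl's criterion would require $\mu\ge1$ for essential self-adjointness. We will now show that here $\mu\ge0$ is enough. The reason is that $-Y^2$ acts as a wall which sweeps through the whole $\theta$ axis as $r\to-\infty$.

*Reduction to the plane.* Let $\mu\ge0$. We must show that a square integrable solution of $(H+1)\psi=0$ vanishes [7]. Take the Fourier transform in $y$ and fix a nonzero frequency. By complex conjugation and a shift of $\theta$ we may take it to be $1$. Rotate the $(r,\theta)$ plane:

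$$n=\frac{\beta\theta-r}\alpha,\qquad\tau=\frac{\beta r+\theta}\alpha,\qquad\alpha=\sqrt{1+\beta^2}=\sqrt2\,\kappa .$$

The vector potential is $\kappa e^{\alpha n}d\theta=A\,d\tau+\beta A\,dn$, with $A=e^{\alpha n}/\sqrt2$. A gauge transformation removes its second term, leaving

$$\big[-\partial_n^2-(\partial_\tau+iA)^2+2A^2+\mu\big]\psi=f,\qquad f=-e^{2r}\psi,\qquad e^r\psi\in L^2(d\tau\,dn). \tag{7}$$

The function $\psi$ is smooth by elliptic regularity. Until the end of this argument, norms refer to Lebesgue measure.

*Weighted bounds.* Multiply (7) by $\chi^2\bar\psi$, with $\chi$ real and of compact support, and integrate. As in Agmon's method [11], this gives

$$\int(2A^2+e^{2r})\chi^2|\psi|^2\le\int|\nabla\chi|^2|\psi|^2 .$$

Let $\chi$ be the exponential of a linear function $\varphi$, times cutoffs that increase to $1$ and have bounded gradients. We find that if $e^\varphi\psi\in L^2$, then $e^{\varphi+r}\psi$ and $e^{\varphi+\alpha n}\psi$ are in $L^2$ too. By induction and Hölder's inequality,

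$$e^{jr+mn}\psi\in L^2\qquad\text{for all real }j\ge1,\ m\ge0. \tag{8}$$

Now $jr+mn=\sigma\tau+\lambda n$, with $\sigma=j\beta/\alpha$ and $\lambda=m-\sigma/\beta$. Put $\sigma_0=\beta/\alpha<1$. For $\lambda\ge-\sigma/\beta$ we then have

$$e^{\sigma\tau+\lambda n}\psi\in L^2\quad(\sigma\ge\sigma_0),\qquad e^{\sigma\tau+\lambda n}f\in L^2\quad(\sigma\ge0), \tag{9}$$

with norms bounded on compact sets of $(\sigma,\lambda)$.

*Analytic continuation.* We use the Laplace transform along the wall, in the manner of Agmon and Nirenberg [12]. Write $s=\sigma+i\omega$ and $\hat\psi(s)=\int e^{s\tau}\psi\,d\tau$. Let $\|\cdot\|_\lambda$ be the norm of $L^2(e^{2\lambda n}dn)$.

By (9), $\hat\psi$ is holomorphic for $\sigma>\sigma_0$ and $\hat f$ is holomorphic for $\sigma>0$, in each norm with $\lambda>-\sigma/\beta$. For $\sigma>\sigma_0$,

$$L_s\hat\psi=\hat f,\qquad L_s=-\partial_n^2+k^2+B_s,\qquad k^2=\mu-s^2,\quad B_s=2isA+3A^2 .$$

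We will continue $\hat\psi$ to the strip $0<\sigma<1$, with the bound

$$\|\hat\psi(s)\|_0\le C\sigma^{-2}\big(\|\hat f(s)\|_0+\|\hat f(s)\|_{-9\sigma/4}\big). \tag{10}$$

The last weight is allowed because $\beta<4/9$. The strip is covered by two overlapping regions,

$$D_1:\ \mu+\omega^2>2\sigma^2,\qquad\qquad D_2:\ \mu+\omega^2<4\sigma^2 .$$

In $D_1$ the potential satisfies

$$\operatorname{Re}(k^2+B_s)=\mu-\sigma^2+\omega^2-2\omega A+3A^2\ge\mu-\sigma^2+\tfrac23\omega^2>\tfrac13\sigma^2 .$$

Hence $L_s$, defined by its quadratic form, has a holomorphic inverse of norm at most $3/\sigma^2$. When the real part of the potential is positive, square integrable solutions are unique: the squared modulus of a homogeneous solution is convex, so it cannot be integrable unless it vanishes. Thus $L_s^{-1}\hat f$ equals $\hat\psi$ where $\sigma>\sigma_0$, and it obeys (10).

In $D_2$ we integrate from $n=-\infty$ instead. The relations

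$$(\operatorname{Re}k)^2-(\operatorname{Im}k)^2=\mu+\omega^2-\sigma^2,\qquad(\operatorname{Re}k)^2(\operatorname{Im}k)^2=\sigma^2\omega^2$$

imply $(\operatorname{Re}k)^2\le\mu+\omega^2<4\sigma^2$. Since $D_2$ is bounded, we can fix a half-line $J=(-\infty,n_1]$ outside which $\operatorname{Re}(k^2+B_s)\ge1$ for all $s\in D_2$. On $J$ consider the equation

$$G(n)=\int_{-\infty}^n\frac{\sinh k(n-n')}{k}\,\big(B_sG-\hat f\big)(n')\,dn' \tag{11}$$

in the norm $\|\cdot\|_\lambda$, with $\lambda=-9\sigma/4$.

After conjugation by the weight, the kernel $k^{-1}\sinh k(n-n')$ is bounded by $(n-n')e^{-\sigma(n-n')/4}$. So the source term has norm at most $16\sigma^{-2}\|\hat f\|_\lambda$. Since $B_s=O(e^{\alpha n})$ on $J$, the other term is a Volterra operator whose Hilbert–Schmidt norm is bounded uniformly in $s$. Its Neumann series converges uniformly [13].

Thus (11) has a unique solution, with $\|G\|_\lambda\le C\sigma^{-2}\|\hat f\|_\lambda$. It is holomorphic in $s$, since the kernel is entire in $k^2$ and $\lambda$ can be held fixed locally. Because $\lambda<0$, the same bound holds for the unweighted norm of $G$ on $J$.

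For $\sigma>\sigma_0$ the function $\hat\psi$ solves (11). Indeed, the difference of the two sides solves $G''=k^2G$ and has finite weighted norm on $J$. As $\lambda+|\operatorname{Re}k|<0$, this difference is zero.

Choose $C_0$ so that $\operatorname{Re}(k^2+B_s)+C_01_J\ge1$ for all $n$ and all $s\in D_2$. Then

$$(L_s+C_01_J)^{-1}\big(\hat f+C_01_JG\big)$$

is holomorphic on $D_2$, equals $\hat\psi$ where $\sigma>\sigma_0$, and obeys (10).

Every point of $D_1\cap D_2$ is joined within that set to the region $\sigma>\sigma_0$, along a curve on which $(\mu+\omega^2)/\sigma^2$ is constant. The two continuations therefore agree on the overlap, and (10) is proved.

*The solution vanishes.* Square (10) and integrate over $\omega$. By (9), Plancherel's theorem and the Paley–Wiener theorem for a strip,

$$\|e^{\sigma\tau}\psi\|\le C\sigma^{-2}\qquad(0<\sigma<1).$$

Equation (7) shows that $|\psi|^2$ is subharmonic. The mean value inequality on unit discs, with $\sigma=1/(2+|\tau|)$, gives

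$$|\psi|^2\le C(2+|\tau|)^4 .$$

Applied to (8), the same inequality shows that $|\psi|^2$ is bounded outside the sector $\{r<0,\ r+mn<0\}$, for each $m$. As $m\to\infty$ the opening of this sector tends to $\arctan\beta<\pi/4$.

By the Phragmén–Lindelöf theorem [14], a subharmonic function that is bounded on the edges of a sector of opening $\vartheta$, and grows at most like a power smaller than $\pi/\vartheta$, is bounded in the sector. So $|\psi|^2$ is bounded on the whole plane, and hence constant. Since $e^r\psi\in L^2$, the constant is zero. Thus $H$ is essentially self-adjoint for $\mu\ge0$.

*The converse.* Return to the Hilbert space of (6), and write

$$|\nabla\phi|^2=\rho^{-2}\big(|\partial_r\phi|^2+|X\phi|^2+|Y\phi|^2\big).$$

Then $|Z\phi|\le C\rho|\nabla\phi|$. The operator $Z+1$ is antisymmetric and $[Z,H]=-2H$. Hence $\operatorname{Re}\langle(Z+1)\phi,H\phi\rangle=\langle\phi,H\phi\rangle$ for test functions, which can be rewritten as

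$$\|\phi\|^2=-\operatorname{Re}\langle Z\phi,(H+1)\phi\rangle. \tag{12}$$

Suppose that $\mu<0$ and that $H$ is essentially self-adjoint. Its spectrum is scale invariant and contains negative numbers, so it contains $-1$. There are then test functions with $\|\phi_j\|=1$ and $(H+1)\phi_j\to0$. With $w=\min(\rho,2\Lambda)$,

$$\operatorname{Re}\langle w^2\phi,(H+1)\phi\rangle=\|\nabla(w\phi)\|^2+\|w\phi\|^2+\mu\|w\phi/\rho\|^2-\|\phi\nabla w\|^2 .$$

It follows that $\limsup_j(\|w\nabla\phi_j\|+\|w\phi_j\|)\le C$, with $C$ independent of $\Lambda$.

Let $\chi(\rho/\Lambda)$ be a smooth cutoff equal to $1$ for $\rho\le\Lambda$ and to $0$ for $\rho\ge2\Lambda$. As $j\to\infty$, the last bound gives

$$\|(1-\chi)\phi_j\|\le C/\Lambda,\qquad\|Z(\chi\phi_j)\|\le C,\qquad\|(H+1)\chi\phi_j\|\le C/\Lambda^2 .$$

Applying (12) to $\chi\phi_j$ yields $(1-C/\Lambda)^2\le C^2/\Lambda^2$, which is false for large $\Lambda$. This completes the proof of (B).

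In particular the model of [1] needs no boundary condition and no renormalization at its singularity. Conformal coupling, $\xi=1/8=117/936$, lies just on the other side of the threshold.

## 5. The Spectrum and the Large Time Behavior of Wavefunctions

Assume $\mu\ge0$, and let $H$ denote its self-adjoint closure. In the representation (6), the comparison dynamics of (3) is the unitary operator

$$U(t)\phi=t^{-1}e^{i\rho^2/4t}\phi(\rho/t,\theta,y).$$

We will show that $\Omega=\lim_{t\to\infty}U(t)^*e^{-itH}$ exists as a strong limit and is unitary.

Let $H_t$ be given by (6) with $Y$ replaced by $Y/t$ everywhere, including inside $X$. Let $h_t$ be its closed quadratic form. These forms are equivalent to one another, so they have a common domain $\mathcal D$. Direct differentiation gives, on test functions,

$$(H-i\partial_t)\,U(t)=U(t)\,\big(t^{-2}H_t-i\partial_t\big). \tag{13}$$

The $t$-dependent part of the integrand of $h_t$ is $|p_1|^2+|p_2|^2$, where $p_1=Y\phi/t$ and $p_2=\partial_\theta\phi+\kappa p_1$. We have

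$$t\partial_t\big(|p_1|^2+|p_2|^2\big)=-2|p_1|^2-2\kappa\operatorname{Re}\bar p_1p_2\le2\eta\big(|p_1|^2+|p_2|^2\big),$$

where $\eta=\frac12(\sqrt{1+\kappa^2}-1)<\frac12$. The other terms of $h_t$ are nonnegative, so

$$h_{t'}\le(t'/t)^{2\eta}h_t\qquad(t'\ge t). \tag{14}$$

Given $v(1)\in\mathcal D$, we construct a solution of $i\dot v=t^{-2}H_tv$ for $t\ge1$. Freeze $H_t$ on successive intervals of length $1/N$. Each step conserves the norm and the frozen energy. By (14) the approximate solutions satisfy

$$h_t[v(t)]\le t^{2\eta}h_1[v(1)]. \tag{15}$$

They are also weakly equicontinuous in $t$. So a subsequence converges weakly in $\mathcal D$ for every $t$. The limit obeys (15), and

$$\frac d{dt}\langle\phi,v\rangle=-it^{-2}h_t(\phi,v)\qquad(\phi\in\mathcal D).$$

By (13), $U(t)v(t)$ solves the Schrödinger equation for $H$ when paired with test functions. These form a core for $H$ by (B). Hence $U(t)v(t)=e^{-i(t-1)H}U(1)v(1)$, and in particular $\|v(t)\|$ is constant.

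For $t'>t$, the Cauchy–Schwarz inequality together with (14) and (15) now gives

$$\begin{aligned}\|v(t')-v(t)\|^2&=2\operatorname{Re}\langle v(t),v(t)-v(t')\rangle\\&\le2\int_t^{t'}s^{-2}\,h_s[v(t)]^{1/2}\,h_s[v(s)]^{1/2}\,ds\\&\le\frac{2h_1[v(1)]}{1-2\eta}\,t^{2\eta-1}.\end{aligned}$$

The right side tends to zero. Thus $U(t)^*e^{-itH}$ converges on a dense set, and so everywhere. Its limit $\Omega$ is an isometry.

For a test function $\phi$, (13) shows that the derivative of $e^{itH}U(t)\phi$ has norm $t^{-2}\|H_t\phi\|=O(t^{-2})$. This vector therefore has a limit, which $\Omega$ maps to $\phi$. The range of $\Omega$ is dense, and $\Omega$ is unitary.

Finally,

$$U(t)^*U(t+s)\phi=\frac t{t+s}\,\exp\Big(-\frac{ist\rho^2}{4(t+s)}\Big)\,\phi\Big(\frac{t\rho}{t+s},\theta,y\Big)\to e^{-is\rho^2/4}\phi .$$

Hence $\Omega e^{-isH}=e^{-is\rho^2/4}\Omega$, which proves (C).

The energy and the two asymptotic co-ordinates $\theta,y$ thus form a complete set of commuting observables, with joint probability density $|\Omega\Psi|^2$. There are no bound states. The isometries generated by $W_1,W_2$ commute with $\Omega$, so each energy carries the regular representation of the $ax+b$ group. Complex conjugation gives the corresponding limit for $t\to-\infty$, and hence a unitary scattering operator.

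## 6. Absence of Further Symmetries

We will show that on any co-ordinate box, every Killing tensor is a polynomial in

$$w_1=p_y,\qquad w_2=p_\theta+\beta yp_y,\qquad h=g^{ij}p_ip_j .$$

Here a Killing tensor means an integral of the geodesic flow that is polynomial in the momenta; we allow complex coefficients. We use the classical fact that those of a given degree form a finite dimensional space [15]. The rest of the argument is a study of Darboux polynomials near special points, a method described in [16].

Let $a,b,c$ be the momenta of $Y,X,\partial_r$. Put $Q=a^2+b^2+c^2$, so that $h=e^{-2r}Q$. After rescaling time by $e^{2r}$, Hamilton's equations give $r'=c$, $\theta'=b$ and

$$a'=a(\beta b-c),\qquad b'=-a(\beta a+\kappa c),\qquad c'=Q+a(a+\kappa b). \tag{16}$$

It follows that $Q'=2cQ$. The momentum $p=c+(b-\kappa a)/\beta$ of $Z$ satisfies $p'=Q$. Both the plane $a=0$ and the complex cone $Q=0$ are invariant.

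We first study homogeneous polynomials $P(a,b,c)$ such that $P'=\Gamma P$, with $\Gamma$ a linear combination of $b$ and $c$.

*On the plane $a=0$* we have $b'=0$ and $c'=b^2+c^2$. If the equation holds there and $P$ does not vanish identically there, then

$$P=\text{const}\cdot b^k(c+ib)^{m_+}(c-ib)^{m_-},\qquad\Gamma=(m_++m_-)c+i(m_--m_+)b, \tag{17}$$

with nonnegative integer exponents.

*On the cone $Q=0$* consider the two points with $a=1$ and $p=0$. There $E=\beta b-c$ satisfies $E^2=-(\alpha^2+\kappa^2)=-16/9$. At the point where $E=4i/3$,

$$\frac cE=\frac{-1-i\beta/\sqrt3}{\alpha^2},\qquad\frac bE=\frac{\beta-i/\sqrt3}{\alpha^2}. \tag{18}$$

Near this point, $a$ and $p/a$ are co-ordinates on the cone, and $p'=0$. Suppose the equation holds on the cone and $P$, of degree $d$, does not vanish identically there. Write $P=a^{d-e}p^e\,G(p/a)$ with $G(0)\ne0$. Taking the logarithmic derivative and letting $p\to0$, we get

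$$\Gamma/E=d-e\in\mathbb Z\quad\text{at this point.} \tag{19}$$

We can now show that *every solution of $P'=\Gamma P$ is a constant multiple of some $a^lQ^m$*. Divide out all factors of $a$ and $Q$; this preserves the form of $\Gamma$. Then both (17) and (19) apply. By (18) and (19), the imaginary part of $\Gamma/E$ gives

$$m_--m_+=(m_++m_-)/\sqrt3 .$$

Since $\sqrt3$ is irrational, $m_\pm=0$. So $\Gamma=0$, and $P$ is a multiple of $b^k$ on the plane.

The ratio $P/p^k$ is then a conserved rational function on the conic $Q=0$. The flow on this conic is not trivial, so the ratio is constant. Comparing its values at $(a,b,c)=(0,1,\pm i)$ gives

$$\Big(\frac{1+i\beta}{1-i\beta}\Big)^k=1 .$$

The number in parentheses plus its inverse equals $11/8$, which is not an algebraic integer. That number is therefore not a root of unity, so $k=0$ and $P$ is constant.

Next consider the Killing tensors of a given degree that do not depend on $y$. Their space is preserved by $W_2$ and $Z$, and hence by $\partial_r$ and $\partial_\theta$ taken at fixed $a,b,c$. A joint eigenvector has the form $e^{\sigma r+\lambda\theta}P$, with $P'=-(\sigma c+\lambda b)P$. By the result just proved, it is a multiple of $w_1^lh^m$.

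If the eigenvectors did not span the space, there would be a generalized eigenvector of first degree in $r,\theta$. Dividing it by $w_1^lh^m$ would give a conserved quantity

$$c_1r+c_2\theta+\frac{P}{a^lQ^m},\qquad(c_1,c_2)\ne(0,0).$$

The fraction is homogeneous of degree zero. Reduce it to lowest terms, changing $l$ and $m$ if necessary. Conservation means that

$$P'-\big[l(\beta b-c)+2mc\big]P=-(c_1c+c_2b)\,a^lQ^m .$$

If $l>0$, restriction to the plane contradicts (17), since the coefficient $l\beta$ of $b$ is real and nonzero. If $l=0$ and $m>0$, restriction to the cone contradicts (19), since $c/E$ is not real. So the fraction is constant and $c_1=c_2=0$, a contradiction. The Killing tensors independent of $y$ are therefore polynomials in $w_1$ and $h$.

Now take any Killing tensor $T$. Since $[W_2,W_1]=-\beta W_1$, the operator $W_1$ is nilpotent on each finite dimensional space of Killing tensors. So $T$ is a polynomial in $y$, say of degree $N$. Its leading coefficient $T_N$ is a Killing tensor independent of $y$, and

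$$(\beta w_1)^NT-w_2^NT_N$$

is a Killing tensor of lower degree in $y$. By induction, some power of $w_1$ times $T$ is a polynomial in $w_1,w_2,h$. On $w_1=0$ the functions $w_2$ and $h$ are algebraically independent, so the factors of $w_1$ can be cancelled one at a time. This proves the assertion about Killing tensors.

The principal symbol of a differential operator commuting with $H$ is a Killing tensor. Subtracting a polynomial in $W_1,W_2,H$ with the same symbol lowers its order. Induction gives the first part of (D), for every $\xi$.

Separation of the Schrödinger equation, in orthogonal co-ordinates or not, implies separation of the Hamilton–Jacobi equation for geodesics [17]. In three dimensions this requires three independent commuting integrals of degree at most two [18]. Three independent functions of $w_1,w_2,h$ cannot commute, because $\{w_1,w_2\}\ne0$. This proves the second part of (D), and explains why the variables could not be separated in [1].

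## 7. Some Remaining Questions

We have obtained $\Omega$ as a convergent limit, but we have no closed formula for its kernel or for the scattering operator. By (D), such a formula cannot come from separation of variables.

For $\xi>113/936$ the real operator $H$ has self-adjoint extensions, none of them bounded below. It would be interesting to classify them, and to see whether the renormalization of the inverse square potential in [19] has an analogue here.

In Section 4, self-adjointness extends down to the threshold of stability because the homothety $Z$ is oblique to the radial direction. It is natural to ask which other self-similar singularities share this property.
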